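\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The essential support of the stability scattering diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\DD}{\mathfrak D}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
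\newcommand{\per}{\operatorname{per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\esupp}{\operatorname{supp}_{\operatorname{ess}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
The stability scattering diagram of a quiver with potential has a wall wherever there is a semistable module, but the automorphism on such a wall can be trivial. We prove that this never happens if the Jacobi algebra is finite-dimensional and the incoming walls are positive, and we identify the degree of each wall function with the dimension of an algebra. In particular, for every quiver with a reddening sequence, the essential support of the cluster scattering diagram is exactly the semistable locus of the Jacobi algebra. When Euler numbers are replaced by Betti numbers of vanishing cycles, the result holds for all finite-dimensional Jacobi algebras.
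\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{Br} attached to a quiver with potential a consistent scattering diagram whose walls lie at the weights admitting semistable modules, and whose wall-crossing automorphisms count these modules. The counts are Euler numbers, so they may vanish, and a wall with trivial automorphism disappears on passing to an equivalent diagram. His theorem therefore bounds the set of non-trivial walls from above, but does not determine it. The purpose of this paper is to prove the opposite bound. For quivers with a reddening sequence this gives an exact description of the support of the cluster scattering diagram of \cite{GHKK}, including the regions where its walls are dense.

For acyclic quivers the required non-vanishing follows from the geometry of quiver moduli \cite{KW,MR}. Davison and Mandel \cite{DMa} used such results to show that every rational ray occurs in the dense region of a skew-symmetric rank two diagram. This was extended to other diagrams with two initial lines by Gr\"afnitz and Luo \cite{GL} and by Burcroff, Lee and Mou \cite{BLM}. For non-degenerate potentials, Mou \cite{Mo} treated the walls of the cluster complex. Elsewhere the moduli spaces are critical loci, possibly very singular, and there is no direct reason for their Euler numbers to be nonzero. Our main new ingredient is an upper bound for the category of semistable objects created at a joint of the diagram (Proposition \ref{bound}), which matches a lower bound for the wall function created there.

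\subsection{Wall functions}
We use the notation of \cite{Br}. Let $Q$ be a 2-acyclic quiver with finite potential $W$. Put $N=\Z^{V(Q)}$ and $M=\Hom(N,\Z)$, and let $N^+\subset N$ be the set of nonzero dimension vectors. We write $|d|$ for the total dimension of $d$. Let $J$ be either the Jacobi algebra or its completion, and $\A$ the category of finite-dimensional $J$-modules. The skew-symmetric form of $Q$ satisfies
\begin{equation}\label{euler}
\<E,F\>=\hom(E,F)-\ext^1(E,F)+\ext^1(F,E)-\hom(F,E),
\end{equation}
and makes $\g=\C[N^+]$ a Lie algebra with $\{x^a,x^b\}=\<a,b\>x^{a+b}$. Set
\[\W=\{\theta\in M_\R:\text{there is a nonzero $\theta$-semistable object in $\A$}\}.\]
The stability scattering diagram $\DD$ of \cite[Theorem 1.1]{Br} takes values in $\g$ and has support $\W$. (For the completed version see \cite{CMQ}.) Its \emph{essential support} $\esupp(\DD)$ is the union of the walls with non-trivial automorphism, and depends only on the equivalence class of $\DD$. In Section \ref{example} we give an example with $\esupp(\DD)\neq\W$.

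Let $d\in N^+$ be primitive and let $\theta\in d^\perp$ be general, meaning that its kernel on $N$ is $\Z d$. The automorphism at $\theta$ has the form $\exp(\sum_n a_nx^{nd})$. We denote it by $\Phi_d(f_\theta)$, where
\[f_\theta(y)=\exp\Big(\sum_{n\geq1} na_ny^n\Big)\]
is the \emph{wall function}. If $f_\theta$ is not a polynomial we put $\deg f_\theta=\infty$. The \emph{incoming function} of $d$ is the wall function at a general point of $d^\perp$ infinitesimally close to $\theta_d=\<-,d\>$; see Section \ref{weights}.

\subsection{The degree of a wall}
The $\theta$-semistable objects form an abelian category $\A_\theta$, and each object $E\in\A_\theta$ has class $n(E)d$ for some integer $n(E)$. If $\A_\theta$ has a projective generator we define its \emph{size} to be
\[\sigma(\theta)=\sum_S n(S)\,n(P_S),\]
where $S$ runs over the simple objects and $P_S$ is the projective cover of $S$. This is the dimension of the algebra $\End(\bigoplus P_S^{n(S)})$, whose module category is $\A_\theta$. Otherwise we put $\sigma(\theta)=\infty$.

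\begin{thm}\label{main}
Suppose that $J$ is finite-dimensional and that the incoming functions of $\DD$ have non-negative coefficients. Then
\begin{itemize}
\item[(a)] the essential support of $\DD$ is equal to $\W$,
\item[(b)] at every general point $\theta$ of every hyperplane $d^\perp$ one has $\deg f_\theta=\sigma(\theta)$.
\end{itemize}
\end{thm}

The positivity hypothesis concerns only finitely many polynomials (Lemma \ref{attractor}), and it holds whenever $\DD$ is equivalent to the cluster scattering diagram. Suppose that $Q$ has a reddening sequence and $W$ is non-degenerate. Then the completed Jacobi algebra is finite-dimensional, by a result of Br\"ustle, Dupont and P\'erotin (see \cite[Section 5]{Ke2}), and the two diagrams are equivalent by work of Qin \cite{Qi} and Mou \cite{Mo}. Moreover, a formal potential with finite-dimensional Jacobi algebra is right equivalent to a finite one \cite{HZ}. We therefore obtain

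\begin{cor}\label{cluster}
Let $Q$ be a quiver with a reddening sequence, and $J$ the completed Jacobi algebra of any non-degenerate potential. The essential support of the cluster scattering diagram of $Q$ is the set of weights admitting a nonzero semistable $J$-module. The function at a general point $\theta$ of a wall is a polynomial precisely if $\A_\theta$ has a projective generator.
\end{cor}

In particular $\W$ is independent of the non-degenerate potential. By \cite{As}, the chambers of the cluster scattering diagram, whether or not they can be reached by mutation, are then exactly the $g$-vector cones of the two-term silting complexes of $J$. The conclusions of Corollary \ref{cluster} also hold for once-punctured closed surfaces of genus at least two with the potential used in \cite{CMQ}, where the equivalence of the two diagrams is proved.

\subsection{Betti numbers}
The positivity hypothesis can be removed if we count semistable modules differently. The wall functions of $\DD$ are determined by the Euler numbers of the framed moduli spaces $F(\gamma,m,\theta)$ of \cite[Section 8]{Br}. Each of these spaces carries the vanishing cycle sheaf of $\Tr W$, and we let $b(\gamma,m,\theta)$ be the total dimension of the cohomology of this sheaf.

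\begin{thm}\label{betti}
Let $J$ be the completed Jacobi algebra of $(Q,W)$. There is a consistent scattering diagram $\DD^B$ with values in $\g$ whose wall functions satisfy
\[f^B_\theta(y)^{m(d)}=\sum_{n\geq0}b(nd,m,\theta)\,y^n,\qquad m\in M^+.\]
If $J$ is finite-dimensional then $\esupp(\DD^B)=\W$, and $\deg f_\theta^B=\sigma(\theta)$ at every general point of every hyperplane $d^\perp$.
\end{thm}

The existence of $\DD^B$ is a consequence of the methods of Meinhardt and Reineke \cite{MR} and Davison and Meinhardt \cite{DMe}. The new statement is the last sentence.

\subsection{Reduction to incoming walls}
Both theorems come from a result which needs no finiteness assumption. The generic and attractor weights in its statement are defined in Section \ref{weights}.

\begin{thm}\label{reduction}
Let $(Q,W)$ be arbitrary, and let $f_\theta$ be the wall functions of any consistent scattering diagram with values in $\g$. Suppose that for every attractor weight $\theta$ the series $f_\theta$ has non-negative coefficients and $\deg f_\theta\geq\sigma(\theta)$. Then the same is true for every generic weight.
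\end{thm}

The proof follows the attractor flow, as in \cite{KS,AB}, and so reduces to a problem in rank two. In Sections \ref{refl} and \ref{models} we bound the degree of an outgoing function from below by a combinatorial quantity $\Delta$. The reflections used there are a version for several lines of the symmetries in \cite{GP}. In Sections \ref{twists} and \ref{ranktwo} we bound the size of an outgoing category from above by the same quantity, using twist functors of the kind studied by Donovan and Wemyss \cite{DW} and Kawamata \cite{Ka}.

We have not been able to remove the positivity hypothesis from Theorem \ref{main} itself. We know of no finite-dimensional Jacobi algebra for which this hypothesis fails.

\section{Weights and semistable objects}

In this section we fix conventions about infinitesimal perturbations of weights, and collect some elementary facts about categories of semistable objects.

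\subsection{}\label{weights}
A \emph{weight} is an additive map $\theta\colon N\to\R^p$, for some $p\geq 1$, where $\R^p$ is ordered lexicographically. It is \emph{generic} if its kernel is $\Z d$ with $d\in N^+$. An object $E$ is $\theta$-semistable if $\theta(E)=0$ and $\theta(A)\leq0$ for all $A\subset E$. On a finite subset of $N$, any weight has the same signs as some point of $M_\R$. The constructions of \cite{Br} are made order by order, so they all apply to weights.

In particular there is a torsion pair $(\T(\theta),\F(\theta))$ in $\A$, where $\F(\theta)$ consists of the objects all of whose subobjects have $\theta\leq0$. A consistent scattering diagram is determined by an element $\Phi\in\hat G$. This has a unique factorization $\Phi=\Phi_+^\theta\Phi_0^\theta\Phi_-^\theta$, in which the three factors involve the classes where $\theta$ is positive, zero and negative \cite[Section 3]{Br}. For generic $\theta$ we define $f_\theta$ by $\Phi_0^\theta=\Phi_d(f_\theta)$.

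A generic weight is an \emph{attractor weight} if $\<c,d\>>0$ implies $\theta(c)>0$. In the Lie algebra spanned by the $x^c$ with $\<c,d\>=0$, no bracket involves a term $x^{nd}$. Hence for an attractor weight, $\log\Phi_0^\theta$ is obtained from $\log\Phi_0^{\theta_d}$ by keeping the terms $x^{nd}$. Thus $f_\theta$ depends only on $d$. It is the incoming function of the Introduction.

\subsection{}
The size $\sigma(\cS)$ makes sense for any Hom-finite length category $\cS$ with an additive function $n$ which is a positive integer on nonzero objects. It does not increase on passing to a Serre subcategory, and it is the supremum of the sizes of the Serre subcategories with finitely many simple objects.

Note that $\sigma(\cS)$ is finite precisely if $\cS$ has finitely many simple objects and the objects with simple top have bounded length. Indeed, an object of maximal length with top $S$ has no non-split extension by a simple object, and is therefore projective.

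\subsection{}
Take $m\in M^+$, and let $P(m)$ be the projective module with $\hom(P(m),E)=m(E)$. If $\theta(\gamma)=0$, the points of $F(\gamma,m,\theta)$ are the pairs $(E,\nu)$ in which $E\in\A_\theta$ has class $\gamma$ and $\nu\colon P(m)\to E$ is \emph{generating}, meaning that no proper subobject of $E$ in $\A_\theta$ contains its image \cite[Lemma 8.3]{Br}. The Lie algebra $\g$ acts on auxiliary variables by $\{x^c,z^m\}=m(c)x^cz^m$, and for the stability scattering diagram
\begin{equation}\label{framed}
\Phi_0^\theta(z^m)=z^m\sum_{\theta(\gamma)=0}e(F(\gamma,m,\theta))\,x^\gamma .
\end{equation}
This is \cite[Theorem 10.2 and Section 11.3]{Br}, whose proof applies to any $\theta$. For generic $\theta$ the left side is $z^mf_\theta(x^d)^{m(d)}$.

\begin{lemma}\label{top}
Suppose that $m(E)=\kappa\, n(E)$ for all $E\in\A_\theta$. If $\A_\theta$ has finite size $\sigma$, the pairs $(E,\nu)$ satisfy $n(E)\leq\kappa\sigma$, with equality for exactly one pair. If the size is infinite then $n(E)$ is unbounded.
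\end{lemma}

\begin{proof}
In the first case the exact functor $\Hom(P(m),-)$ on $\A_\theta$ is represented by $P'=\bigoplus P_S^{m(S)}$. The pairs are then the quotients of $P'$ in $\A_\theta$, and $n(P')=\kappa\sigma$. For the second case, note that an object with simple top, or a direct sum of distinct simple objects, always admits a generating map.
\end{proof}

Suppose that $\theta$ is generic and $\sigma(\theta)$ is finite. Then $f_\theta^{m(d)}$ is a polynomial of degree $m(d)\sigma(\theta)$ for all $m\in M^+$. The integers $m(d)$ have no common factor, so $f_\theta$ is rational, and hence is a polynomial of degree $\sigma(\theta)$. Thus for the stability scattering diagram
\begin{equation}\label{easy}
\deg f_\theta\leq\sigma(\theta),\quad\text{with equality if $\sigma(\theta)<\infty$.}
\end{equation}
The difficulty in Theorem \ref{main} lies entirely in the walls of infinite size.

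\subsection{}
The next two lemmas concern hearts of bounded t-structures in a Hom-finite triangulated category. The first extends the argument of \cite[Lemma 7.1]{Br}.

\begin{lemma}\label{length}
Let $\B$ be a heart and $h$ an additive function on $\B$ with values in $\Z_{\geq0}$. If the Serre subcategory $\B_0=\{h=0\}$ is the module category of a finite-dimensional algebra, then $\B$ has finite length.
\end{lemma}

\begin{proof}
Let $P$ and $I$ be a projective generator and an injective cogenerator of $\B_0$. The subobjects and quotients of $X\in\B$ which lie in $\B_0$ have length at most $\hom(P,X)$ and $\hom(X,I)$ respectively. Along any monotone chain of subobjects $h$ is eventually constant, so the chain stabilizes.
\end{proof}

A Serre subcategory $\cS$ of a finite length heart $\cH$ defines two torsion pairs $({}^\perp\cS,\cS)$ and $(\cS,\cS^\perp)$, and hence two tilted hearts
\[\cH^+=\<\cS[1],{}^\perp\cS\>,\qquad \cH^-=\<\cS^\perp,\cS[-1]\>.\]

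\begin{lemma}\label{tilt}
Let $\theta$ be an additive function. If $\theta<0$ on the nonzero objects of $\cS$, then $\cH$ and $\cH^+$ have the same $\theta$-semistable and $\theta$-stable objects. If $\theta>0$ on them, the same holds for $\cH$ and $\cH^-$.
\end{lemma}

\begin{proof}
By duality we need only prove the first statement. An object $E$ which is semistable in either heart lies in ${}^\perp\cS$. A subobject $A$ of $E$ in $\cH^+$ lies in $\cH$, and is an extension of its image in $E$ by an object of $\cS$. So $\theta(A)$ is at most the value of $\theta$ on this image. Conversely, if $A\subset E$ in $\cH$, then its torsion part $A'\in{}^\perp\cS$ is a subobject of $E$ in $\cH^+$, and $\theta(A)\leq\theta(A')$. Thus the two categories of semistable objects coincide, and so do their simple objects.
\end{proof}

\section{Reflections in rank two}\label{refl}

This section is purely combinatorial. We fix a rank two lattice $L$ with a nonzero integral skew-symmetric form, and say that $a$ is to the \emph{left} of $b$ if $\<a,b\>>0$.

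\subsection{}
A \emph{system} consists of primitive vectors $c_1,\dots,c_r\in L$ with $\<c_i,c_j\>>0$ for $i<j$, together with \emph{degrees} $\ell_j\in\{1,2,\dots,\infty\}$. The $c_j$ span a strictly convex cone $K$. A \emph{subsystem} is obtained by lowering some degrees and deleting some vectors. Put $c_{j+r}=-c_j$ and $\ell_{j+r}=\ell_j$, and for finite $\ell_j$ define
\[\tau_j(a)=a-\ell_j\<c_j,a\>c_j.\]
If $\ell_1$ is finite, the \emph{reflected system} is $c_2,\dots,c_{r+1}$ with degrees $\ell_2,\dots,\ell_{r+1}$.

Given $0\neq d\in K$, set $d_0=d$ and
\[u_k=\<c_k,d_{k-1}\>,\qquad d_k=\tau_k(d_{k-1}),\]
continuing for as long as $u_k>0$ and $\ell_k<\infty$. If we reach an index with $u_k\leq0$, we say that $d$ \emph{exits to the left} at step $k$. The \emph{value} of the exit is $\ell_k$ if $u_k=0$, and $0$ if $u_k<0$. Exits to the right are defined by reversing both the form and the order of the $c_j$.

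When all degrees are finite we put $C=-\tau_r\cdots\tau_1$. After $r$ steps to the left the process starts again with $Cd$ in place of $d$, and after $r$ steps to the right it starts again with $C^{-1}d$.

\subsection{}
Exits are monotone in the following sense.

\begin{lemma}\label{compare}
Suppose that $d$ exits to the left at step $k$. Let $d'\neq0$ lie in the cone of a subsystem, with $\<d',d\>\geq0$. Then $d'$ exits to the left for the subsystem, at step at most $k$.
\end{lemma}

\begin{proof}
Work in the universal cover of the circle of rays, ordered from left to right, with lifts $c_1<c_2<\cdots$. An exit occurs at the first index with $d_{k-1}\leq c_k$. Each $\tau_j$ lifts to an increasing map fixing $c_j$, and moves points to the right by amounts which increase with $\ell_j$. Giving the deleted vectors degree zero, we get $d'_j\leq d_j$ for $j<k$. Hence $d'_{k-1}\leq c_k$, and $d'$ exits no later than the first undeleted index $\geq k$.
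\end{proof}

\begin{lemma}\label{trap}
Let $r\geq2$ and $\alpha=\<c_1,c_2\>$. Suppose that $d=\lambda c_1+\mu c_2$ with $\mu>0$ exits to the left.
\begin{itemize}
\item[(a)] If $\ell_1\alpha^2\geq4$ then $\lambda>\ell_1\alpha\mu/2$.
\item[(b)] If $r\geq3$ then $\lambda>0$.
\end{itemize}
\end{lemma}

\begin{proof}
In a system with finite degrees, a vector $d'$ with $u_1,\dots,u_r>0$ and $\<d',Cd'\>\geq0$ cannot exit to the left. For if it exits at step $k$, then $Cd'$ exits at step $k-r$, contradicting Lemma \ref{compare}. By the same lemma, it is enough to find such a vector, for a subsystem, on the ray where the claimed inequality becomes an equality.

For (a) take $c_1,c_2$ with degrees $\ell_1,1$, and $d'=\ell_1\alpha c_1+2c_2$. Then $u_1=2\alpha$, $u_2=\ell_1\alpha^2$ and $Cd'=\ell_1\alpha c_1+(\ell_1\alpha^2-2)c_2$, as required.

For (b) take $c_1,c_2,c_3$ with degrees $1$, and $d'=c_2$. Put $\beta=\<c_2,c_3\>$ and $\gamma=\<c_1,c_3\>$. Then $u_1=\alpha$, $u_2=\alpha^2$, $u_3=(\alpha^2-1)\beta+\alpha\gamma$ and $Cd'=\alpha c_1+(\alpha^2-1)c_2+u_3c_3$. Hence
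\[\<d',Cd'\>=(\alpha^2-1)(\beta^2-1)+\alpha\beta\gamma-1\geq0.\qedhere\]
\end{proof}

\subsection{}
We also need to understand the vectors which do not exit.

\begin{lemma}\label{stay}
Suppose that $d$ exits on neither side.
\begin{itemize}
\item[(a)] This remains true if the infinite degrees are replaced by sufficiently large integers.
\item[(b)] If all degrees are finite then $\<d,Cd\>\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
If the process is halted by $\ell_k=\infty$, then $d_{k-1}$ is unaffected by the replacement. So (a) follows from Lemma \ref{trap}(a), applied after $k-1$ reflections.

For (b), note that $C^kd\in K$ for all $k\in\Z$. If $Cd$ were to the left of $d$, these rays would move strictly monotonically. They would converge as $k\to\pm\infty$ to eigenvectors $v_\pm\in K$ with eigenvalues $\rho^{\pm1}$, where $\rho>1$ and $v_+$ is to the left of $v_-$. Writing $c_1=pv_+-qv_-$ with $p>0$ gives
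\[Cc_1=\rho^{-1}c_1+(\rho-\rho^{-1})pv_+\in K.\]
But by induction $\tau_j\cdots\tau_1(c_1)$ is a non-negative combination of $c_1,\dots,c_j$ for $j\leq r$. So $Cc_1\in-K$, a contradiction.
\end{proof}

\section{Acyclic models}\label{models}

In this section we use acyclic quivers to bound from below the degrees of the functions produced by scattering in rank two.

\subsection{}
Fix a system with finite degrees. A \emph{model} for it consists of positive integers $g,n_1,\dots,n_r$, a quiver with vertex set $V_1\sqcup\dots\sqcup V_r$, and a group $\Sigma$ of automorphisms whose orbits are the $V_j$. Writing $a_j=n_jc_j$, we require that
\begin{itemize}
\item[(i)] $|V_j|\,n_j^2=g\ell_j$,
\item[(ii)] for $i<j$ there are $|V_i||V_j|\<a_i,a_j\>/g$ arrows from $V_j$ to $V_i$, and there are no other arrows.
\end{itemize}
Let $\pi$ be the map to $L$ which sends the basis vector $e_v$ to $a_j$ for $v\in V_j$. For any class $\gamma$ and any $\Sigma$-invariant class $\gamma'$ we then have
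\begin{equation}\label{fold}
\<\gamma,\gamma'\>=\<\pi\gamma,\pi\gamma'\>/g.
\end{equation}

We use two models. The \emph{complete model} has $g=n_j=1$, with $\<c_i,c_j\>$ arrows from each vertex of $V_j$ to each vertex of $V_i$. The \emph{grid model} is a form of the standard unfolding of a valued quiver. It has $\Sigma=\prod\Z/\ell_j$, $g=|\Sigma|$ and $n_j=\ell_j$. The set $V_j$ consists of the cosets of the $j$th factor, and two cosets in $V_j$ and $V_i$ are joined by $\<c_i,c_j\>$ arrows if they meet.

\subsection{}
Let $d\in K$ be primitive, and put $\vartheta=\<d,\pi(-)\>$. For a $\vartheta$-semistable representation $E$ of a model, define $n(E)$ by $\pi[E]=n(E)d$.

\begin{prop}\label{model}
If $d$ exits on either side with value $\ell$, the category of $\vartheta$-semistable representations has size $g\ell$. Otherwise it has infinite size.
\end{prop}

\begin{proof}
If $u_1>0$ we apply the Bernstein--Gelfand--Ponomarev reflection at the sinks $V_1$. The new quiver is a model for the reflected system, with $\pi$ replaced by $\tau_1\pi$. Its category of representations is the tilt $\cH^+$ at the simple objects of $V_1$. By Lemma \ref{tilt}, the semistable category is unchanged if we replace $d$ by $d_1$.

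Suppose that $d$ exits to the left at step $k$, and reflect $k-1$ times. If $u_k<0$ then $\vartheta$ is positive on every vertex, and the size is zero. If $u_k=0$ then $d_{k-1}=c_k$, the semistable objects are those supported on the first set of vertices, and the size is $g\ell_k$ by (i). Exits to the right are dual.

Now suppose that $d$ does not exit. Let $\chi$ be the Euler form of the quiver, and let $\beta$ be the dimension vector with entry $n_ju_j>0$ on $V_j$. For $v\in V_j$ we have
\[\chi(e_v,\beta)=n_j\Big(u_j-\sum_{i<j}\ell_iu_i\<c_i,c_j\>\Big)=n_j\<c_j,d\>,\]
so $\chi(-,\beta)=-\vartheta$. Also $\pi\beta=g\sum\ell_ju_jc_j=g(d+Cd)$. Lemma \ref{stay}(b) therefore gives
\begin{equation}\label{neg}
\chi(\beta,\beta)=-g\<d,Cd\>\leq0.
\end{equation}

Assume that the size is finite. By Lemma \ref{length} with $h=-\vartheta$, the heart $\B=\<\F(\vartheta),\T(\vartheta)[-1]\>$ in the bounded derived category of the quiver has finite length. Let $X_i$ be its simple objects. By \cite{KY}, a finite length heart has a silting object whose summands are dual to the $X_i$. Applying the Serre functor, we obtain indecomposable objects $T_i$ with
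\[\hom(X_j,T_i[k])=\delta_{ij}\delta_{k0},\qquad \Hom(T_i,T_j[k])=0\ \text{ for }k>0.\]
Every representation $E$ is an extension of objects of $\B$ and $\B[1]$, so $\Hom(E,T_i[k])=0$ unless $k\in\{0,1\}$. Hence each $T_i$ is either a representation, or of the form $I[-1]$ with $I$ injective.

It follows that $\beta=\sum h(X_i)[T_i]=[E]-[I]$, where $E$ is a representation, $I$ is injective, and $\Ext^1(E,E)=0=\Hom(E,I)$. If $I\neq0$ then $E$ vanishes at a vertex in the socle of $I$, and $\beta$ is negative there. So $I=0$ and $\chi(\beta,\beta)=\hom(E,E)>0$, contradicting \eqref{neg}.
\end{proof}

\subsection{}\label{delta}
For any system and any primitive $d\in K$, define $\Delta(d)$ to be the value of an exit of $d$ if there is one, and $\infty$ otherwise. For finite degrees this is the size of the semistable category of the complete model. In general, by Lemma \ref{stay}(a), it is the limit of these sizes when the infinite degrees are replaced by large integers. So $\Delta(d)$ is well defined. It does not increase on passing to a subsystem, because the complete model is then replaced by a full subquiver.

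\subsection{}
Let $c$ run over the primitive vectors in a strictly convex cone of $L$. Any collection of series $f_c^{\inn}\in1+y\,\C[[y]]$ determines series $f_c^{\out}$ by the identity
\begin{equation}\label{scatter}
\prod_{\text{left to right}}\Phi_c(f^{\inn}_c)=\prod_{\text{right to left}}\Phi_c(f_c^{\out}).
\end{equation}
We use the following result of \cite[Section 1.2]{BLM}. It is stated there for the determinant form. The case of $\kappa$ times that form follows on substituting $x^{\kappa a}$ for $x^a$.

\begin{thm}[Burcroff--Lee--Mou]\label{blm}
Each coefficient of $f_d^{\out}/f_d^{\inn}$ is a polynomial with non-negative integer coefficients in the coefficients of the series $f_c^{\inn}$.
\end{thm}

\begin{prop}\label{lower}
Suppose that all the $f_c^{\inn}$ have non-negative coefficients, and that $\deg f^{\inn}_{c_j}\geq\ell_j$ for the members of some system. Then $\deg f_d^{\out}\geq\Delta(d)$ for every primitive $d\in K$.
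\end{prop}

\begin{proof}
By Section \ref{delta} we may assume that each $\ell_j$ is finite and that $y^{\ell_j}$ occurs in $f_{c_j}^{\inn}$. By Theorem \ref{blm} we may then assume that $f^{\inn}_{c_j}=1+y^{\ell_j}$, and that all other incoming series are $1$.

Consider the grid model. By \eqref{fold}, the map $x^\gamma\mapsto g^{-1}x^{\pi\gamma}$ is a homomorphism on the $\Sigma$-invariant part of its Lie algebra. Each representation has a unique filtration with factors supported on $V_1,\dots,V_r$ in turn, so its stability scattering diagram has
\[\Phi=\prod_{j=1}^r\prod_{v\in V_j}\Phi_{e_v}(1+y).\]
The homomorphism sends the $j$th factor to $\Phi_{c_j}(1+y^{\ell_j})$. By uniqueness of factorization, $\Phi_0^\vartheta$ is $\Sigma$-invariant and is sent to $\Phi_d(f_d^{\out})$.

Take $m\in\Hom(L,\Z)$ positive on each $c_j$. The homomorphism is compatible with the actions on $z^{\pi^*m}$ and $z^{gm}$, so \eqref{framed} gives
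\[f_d^{\out}(x^d)^{g\,m(d)}=\sum_{\vartheta(\gamma)=0}e(F(\gamma,\pi^*m,\vartheta))\,x^{\pi\gamma}.\]
The spaces on the right are projective fine moduli spaces for an acyclic quiver, and so have no odd cohomology \cite{KW}. Their Euler numbers are therefore positive whenever they are non-empty. By Lemma \ref{top} and Proposition \ref{model}, the right side has degree $m(d)\,g\,\Delta(d)$, and the result follows.
\end{proof}

\section{Twist functors}\label{twists}

We now lift the maps $\tau_j$ to autoequivalences. Let $\Gamma$ be the Ginzburg algebra of $(Q,W)$, and $\D$ the derived category of dg modules with finite-dimensional total cohomology. By \cite{Ke1}, the algebra $\Gamma$ is homologically smooth and $\D$ is a CY$_3$ category with Euler form $\<-,-\>$. The category $\A$ is a Serre subcategory of its standard heart.

\subsection{}
By a \emph{collection} we mean a finite set of objects $S_i\in\D$ with $\Hom(S_i,S_j[k])=0$ for $k<0$ and $\hom(S_i,S_j)=\delta_{ij}$. Its extension closure is a finite length heart in the triangulated subcategory which it generates, with simple objects $S_i$.

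\begin{prop}\label{twist}
Let $\cS$ be the extension closure of a non-empty collection whose classes are positive multiples of a primitive vector $c$. Suppose that $\ell=\sigma(\cS)$ is finite. Then there is an autoequivalence $\Psi$ of $\D$ with $\Psi(\cS)=\cS[-2]$, and for each $X\in\D$ a triangle
\[X'\to X\to\Psi(X),\]
where $X'$ lies in the triangulated subcategory generated by $\cS$ and has class $\ell\<c,X\>c$.
\end{prop}

\begin{proof}
Put $P=\bigoplus P_S$ and $\Lambda=\End(P)$. The Euler form vanishes on $\cS$, so for $X\in\cS$
\[\hom(X,P)-\ext^1(X,P)=\hom(P,X).\]
The right side is additive in $X$, so $\Ext^1(-,P)$ takes injections in $\cS$ to surjections. The identity also shows that each simple object $S$ embeds in $P$. Hence $\Ext^1(S,P)$ is a quotient of $\Ext^1(P,P)=0$. Thus $P$ is injective in $\cS$ and $\Lambda$ is self-injective. The cohomology of $\RHom(P,P)$ consists of $\Lambda$ in degree $0$ and the dual bimodule $\Lambda^*$ in degree $3$.

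Truncating the derived endomorphism algebra, we may take $P$ to be a dg $\Lambda$-$\Gamma$-bimodule. We obtain adjoint functors $\mathsf F=-\otimes^{\mathbf L}_\Lambda P$ and $\mathsf R=\RHom(P,-)$. For $X\in\cS$ the natural map $\mathsf F\Hom(P,X)\to X$ is an isomorphism. Indeed its cone vanishes for projective $X$, so in general it is the $k$-fold shift of the cone for a $k$th syzygy of $X$. The cohomology of all these cones is bounded above uniformly, so they vanish.

Thus $\mathsf F$ takes finite-dimensional $\Lambda$-modules to $\cS$, and in particular $P$ is perfect over $\Lambda$. Since $\Lambda$ is self-injective, the dual $P^*$ is also perfect. Since $\Gamma$ is smooth, $\mathsf RX$ lies in the thick subcategory generated by $P^*$ for any $X\in\D$. So $\mathsf F\colon\per\Lambda\to\D$ has right adjoint $\mathsf R$, and it has a left adjoint by Serre duality.

The Serre functor of $\per\Lambda$ is $\mathsf S=-\otimes_\Lambda\Lambda^*$, and the cone of $\operatorname{id}\to\mathsf{RF}$ is the equivalence $\mathsf C=\mathsf S[-3]$. We have $\mathsf{FC}[3]\cong\mathsf{FS}$, so $\mathsf F$ is a spherical functor. By the theorem of Rouquier and Anno (see \cite{Ad,AL}), the cone $\Psi$ of $\mathsf{FR}\to\operatorname{id}$ is then an equivalence. For any adjunction one has $\Psi\mathsf F\cong\mathsf{FC}[1]$, and applying this to $\Lambda$-modules gives $\Psi(\cS)=\cS[-2]$.

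Finally put $X'=\mathsf{FR}X$. The simple $\Lambda$-module corresponding to $S$ occurs in $\mathsf RX$ with signed multiplicity $\<P_S,X\>=n(P_S)\<c,X\>$, which gives the class of $X'$.
\end{proof}

\subsection{}
The twist identifies the two tilts at $\cS$.

\begin{lemma}\label{hearts}
Let $\cH$ be the extension closure of a collection containing the simple objects of $\cS$. Then $\Psi(\cH^+)=\cH^-$.
\end{lemma}

\begin{proof}
The functors $\Psi^{\pm1}$ preserve the triangulated subcategory generated by $\cH$, and do not change $\cH$-cohomology modulo $\cS$. Take $Y\in\cH^+$. Then $H^i(\Psi Y)\in\cS$ for $i\neq0$. We have $\Hom(\cS[k],Y)=0$ for $k\geq2$ and $\Hom(Y,\cS[k])=0$ for $k\leq0$. Therefore
\[\Hom(\cS[k],\Psi Y)=0\ \text{ for }k\geq0,\qquad\Hom(\Psi Y,\cS[k])=0\ \text{ for }k\leq-2.\]
So $\Psi Y$ has cohomology only in degrees $0$ and $1$, with $H^0(\Psi Y)\in\cS^\perp$. Thus $\Psi(\cH^+)\subset\cH^-$, and nested hearts are equal.
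\end{proof}

\section{Stable objects in rank two}\label{ranktwo}

In this section we prove the categorical counterpart of Proposition \ref{lower}. For the induction in Section \ref{flow} it is essential that the bound should involve only those incoming objects which are no larger than the given outgoing ones.

\subsection{}
Let $L\subset N$ be a saturated rank two sublattice on which the form is nonzero. Let $\cH$ be the extension closure of a collection whose classes are nonzero elements of $L$ spanning a strictly convex cone $K$. Write $a\leq b$ if $b-a\in K$. We call a nonzero object $X$ \emph{in-stable} if it is stable for the weight $\<-,X\>$, and \emph{out-stable} if it is stable for $\<X,-\>$. So the proper nonzero subobjects lie to the right of $X$ in the first case, and to its left in the second.

Fix a primitive vector $d$ and a positive multiple $w$ of $d$. Suppose given out-stable objects $E_1,\dots,E_s$, whose classes are multiples of $d$ and satisfy $[E_i]\leq w$. Assume that each simple object $S$ of $\cH$ is a composition factor of some $E_i$. In particular $[S]\leq w$.

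These data define a system. Its vectors $c_j$ generate the rays containing the class of an in-stable object $X$ with $[X]\leq w$. The degree $\ell_j$ is the size of the extension closure of all such $X$ on the ray of $c_j$. Simple objects are in-stable, so the cone of this system is $K$.

\begin{prop}\label{bound}
The extension closure of $E_1,\dots,E_s$ has size at most $\Delta(d)$.
\end{prop}

\subsection{}
Let $\cS$ be the Serre subcategory generated by the simple objects on the ray of $c_1$, so that $\sigma(\cS)=\ell_1$. Put $h=\<c_1,-\>$.

\begin{lemma}\label{strip}
Suppose that $d\neq c_1$ exits to the left. Then every in-stable object $Y\notin\cS$ with $h(Y)\leq h(w)$ satisfies $[Y]\leq w$.
\end{lemma}

\begin{proof}
Write $w=\lambda c_1+\mu c_2$ and $\alpha=\<c_1,c_2\>$. Since $c_2\leq w$ we have $\mu\geq1$. We first show that $\lambda\geq n(S)$ for every simple object $S\in\cS$. If $r=2$ this follows from $[S]\leq w$. Suppose that $r\geq3$, and note that $n(S)^2\leq\ell_1$. If $\ell_1\alpha^2\geq4$, Lemma \ref{trap}(a) gives $\lambda>\ell_1\alpha/2\geq\sqrt{\ell_1}\geq n(S)$. Otherwise $\alpha=n(S)=1$, and $\lambda=\<w,c_2\>$ is an integer, which is positive by Lemma \ref{trap}(b).

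Let $a$ be a class in the cone spanned by $c_2$ and $c_r$, with $h(a)\leq h(w)$. Then $\<a,c_r\>\leq\mu\<c_2,c_r\>$, and so
\begin{equation}\label{fit}
a\leq a+[S]\leq w\quad\text{for every simple object }S\in\cS.
\end{equation}
Now $Y\in\cS^\perp$. So it is enough to show that no object $Z\in\cS^\perp$ with $h(Z)\leq h(w)$ lies to the left of $c_2$.

Suppose that $Z$ is such an object, of minimal length. None of its proper subobjects lies to the left of $c_2$, so $Z$ is in-stable. Take $Z'\subset Z$ with simple quotient $S$. Then $S$ lies to the left of $c_2$, so $S\in\cS$. Applying \eqref{fit} to $a=[Z']$ gives $[Z]\leq w$. By the definition of the system, $[Z]$ must lie on the ray of $c_1$. Hence $Z\in\cS\cap\cS^\perp=0$, a contradiction.
\end{proof}

\subsection{}
\emph{Proof of Proposition \ref{bound}.} If $d$ does not exit there is nothing to prove. Passing to the opposite quiver if necessary, we may assume that $d$ exits to the left at step $k$. We use induction on $k$. If $k=1$ then $d=c_1$, the $E_i$ are simple objects of $\cS$, and the size is at most $\ell_1=\Delta(d)$.

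Suppose that $k>1$. Then $\ell_1$ is finite, and the twist $\Psi$ at $\cS$ acts on $L$ by $\tau_1$. By Lemma \ref{tilt} the $E_i$ are out-stable in $\cH^+$. By Lemma \ref{hearts} the objects $E'_i=\Psi(E_i)$ are out-stable in $\cH^-$. This heart has finite length by Lemma \ref{length}, since $h$ is non-negative on it and vanishes precisely on $\cS[-1]$.

Let $Y\in\cH^-$ be in-stable, with $h(Y)\leq h(w)$. If $h(Y)=0$ then $Y$ is a simple object of $\cS[-1]$. If $h(Y)>0$ then $Y$ is an in-stable object of $\cH$ by Lemma \ref{tilt}, and $[Y]\leq w$ by Lemma \ref{strip}. So $Y$ is one of the objects used to define $\ell_2,\dots,\ell_r$.

Let $\cH'\subset\cH^-$ be the Serre subcategory generated by the composition factors of the $E_i'$, and put $w'=\tau_1(w)$, so that $h(w')=h(w)$. By the previous paragraph, the classes of $\cH'$ lie in the strictly convex cone spanned by $c_2$ and $-c_1$, and the system defined by $\cH'$ and $w'$ is a subsystem of the reflected system. By Lemma \ref{compare}, the vector $d_1=\tau_1(d)$ exits to the left for this subsystem at step at most $k-1$.

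By induction and Section \ref{delta}, the extension closure of the $E_i'$ has size at most the number $\Delta(d_1)$ for the reflected system, which is $\Delta(d)$. The equivalence $\Psi$ identifies this category with the extension closure of the $E_i$. \qed

\section{The attractor flow}\label{flow}

In this section we combine the two bounds to prove Theorem \ref{reduction}, and then deduce Theorem \ref{main}.

\subsection{}
Let $\theta\colon N\to\R^p$ be a generic weight with kernel $\Z d$. Embed $\R^p$ as the middle factor of $\R\times\R^p\times\R$. The element $T=(1,0,0)$ is then infinitely large, and $\epsilon=(0,0,1)$ is infinitesimal. For $t$ in this space put
\[\theta^t(c)=\theta(c)+\<c,d\>t.\]
Note that $\theta^T$ is an attractor weight.

Call $t$ \emph{special} if $\theta^t$ is not generic. Then $t\in\R^p$. The kernel $L$ of $\theta^t$ meets the kernel of $\theta_d$ in $\Z d$, so $L$ has rank two and the form on it is nonzero. For primitive $c\in L\cap N^+$, let $f_c^{\inn}$ and $f_c^{\out}$ be the wall functions of the generic weights $(\theta^t,\theta_c)$ and $(\theta^t,-\theta_c)$. They satisfy \eqref{scatter}, both sides being equal to $\Phi_0^{\theta^t}$. For $c=d$ these two weights are $\theta^{t+\epsilon}$ and $\theta^{t-\epsilon}$.

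Call $t$ \emph{$k$-special} if $\theta^t(c)=0$ for some $c\in N^+\setminus\Z d$ with $|c|\leq k$. There are finitely many such $t$. Between them, the stable objects of dimension at most $k$, and the terms of the wall function of order at most $k$, do not change.

\subsection{}
\emph{Proof of Theorem \ref{reduction}.} We first claim that the coefficients of every wall function are non-negative, and do not increase with $t$. By Theorem \ref{blm}, a coefficient of order $k$ in $f_d^{\out}-f_d^{\inn}$ is a polynomial with non-negative coefficients in terms of order less than $k$. The claim therefore follows by induction on $k$, starting from $t=T$ and crossing the $k$-special times. In particular $\deg f_{\theta^t}$ does not increase with $t$.

Let $\sigma_k(\theta)$ be the size of the extension closure of the $\theta$-stable objects of dimension at most $k$. We prove by induction on $k$ that
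\begin{equation}\label{claim}
\sigma_k(\theta)\leq\deg f_\theta
\end{equation}
for all generic weights. This is enough, since $\sigma=\sup\sigma_k$. The case $k=0$ is trivial. For a given $k$, the inequality holds at $\theta^T$ by hypothesis, and it persists as $t$ decreases between $k$-special times. So we need only show that if $t$ is $k$-special and \eqref{claim} holds at $\theta^{t+\epsilon}$, then it holds at $\theta^{t-\epsilon}$.

Take finitely many $\theta^{t-\epsilon}$-stable objects $E_i$ of dimension at most $k$, and let $w$ be the largest of their classes. These objects are $\theta^t$-semistable. Let $\cH$ be the extension closure of their $\theta^t$-stable factors. The $E_i$ are out-stable in $\cH$, so we are in the situation of Section \ref{ranktwo}.

An in-stable object $X\in\cH$ on the ray of $c_j$ is stable in $\A$ for the weight $(\theta^t,\theta_{c_j})$. If $[X]\leq w$ then $X$ has dimension at most $k$, and less than $k$ unless $c_j=d$. Hence $\ell_j\leq\deg f_{c_j}^{\inn}$. For $c_j\neq d$ this is the induction hypothesis, and for $c_j=d$ it is our assumption on $\theta^{t+\epsilon}$. By Propositions \ref{bound} and \ref{lower}, the extension closure of the $E_i$ has size at most $\Delta(d)\leq\deg f_d^{\out}$. Taking the supremum over the $E_i$ gives \eqref{claim} at $\theta^{t-\epsilon}$. \qed

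\subsection{}
The finite-dimensionality of $J$ enters only through the following lemma.

\begin{lemma}\label{attractor}
Suppose that $J$ is finite-dimensional, and let $\theta$ be an attractor weight with kernel $\Z d$. Then $\sigma(\theta)$ is finite, and it vanishes if $|d|>\dim J$.
\end{lemma}

\begin{proof}
Let $U\in\F(\theta)$ be the torsion-free quotient of the module $J$. For $E\in\A_\theta$ we have $\Hom(U,E)=\Hom(J,E)$ and $\Ext^1(U,E)=0$. Since $\theta(U)\leq0$ and $\theta$ is an attractor weight, $\<U,E\>\leq0$. So \eqref{euler} gives
\[\dim E\leq\hom(E,U).\]
The kernel and image of any map $E\to U$ lie in $\A_\theta$. Hence every $\theta$-stable object embeds in the largest $\theta$-semistable subobject of $U$. So there are finitely many of them, all of dimension at most $\dim J$. If $E$ has simple top in $\A_\theta$, choose a generating map $J\to E$. It induces an injection $\Hom(E,U)\to\Hom(J,U)$, and so $\dim E\leq\dim U$. Thus $\sigma(\theta)$ is finite.
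\end{proof}

\subsection{}\label{finish}
\emph{Proof of Theorem \ref{main}.} By Lemma \ref{attractor} and \eqref{easy}, the hypotheses of Theorem \ref{reduction} hold. Together with \eqref{easy}, that theorem gives $\deg f_\theta=\sigma(\theta)$ for all generic weights. This proves (b).

By \eqref{framed}, a general point of a wall which is non-trivial to order $k$ admits a semistable object of dimension at most $k$. This is a closed condition \cite[Lemma 6.2]{Br}, so $\esupp(\DD)\subset\W$.

Conversely take $\theta\in\W$, and a $\theta$-stable object $E$ whose class is a multiple of the primitive vector $d$. Choose a general point $\eta\in d^\perp$. Then $E$ is stable for the generic weight $(\theta,\eta)$, so the corresponding wall function is non-trivial to some order $k$. For all small real $s>0$, the point $\theta+s\eta$ therefore lies on a wall which is non-trivial to order $k$. These walls form a closed set, so $\theta\in\esupp(\DD)$. \qed

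\section{The Betti scattering diagram}

In this section $J$ is the completed Jacobi algebra. We construct $\DD^B$ by applying a different integration map to the Hall algebra scattering diagram of the quiver $Q$ without relations. The construction follows the approach of \cite{MR,DMe}.

\subsection{}
Let $Y_\gamma$ be the affine variety of semisimple representations of $Q$ of class $\gamma$, with origin $0$. The direct sum maps $Y_\gamma\times Y_{\gamma'}\to Y_{\gamma+\gamma'}$ are finite, only $(0,0)$ maps to $0$, and the function $\Tr W$ is additive. Write $\varphi$ for its vanishing cycle functor, normalized to preserve perverse sheaves. For a pure Hodge module $\mathcal M$ of weight $k$ on $Y_\gamma$ put
\[\beta(\mathcal M)=(-t)^k\sum_i\dim H^i(\varphi\mathcal M)_0\;t^i.\]
Pure Hodge modules are semisimple, so this defines an additive map on the Grothendieck group of mixed Hodge modules. It is multiplicative for convolution along the direct sum maps. This is because finite direct images preserve purity and commute with $\varphi$, and because of the Thom--Sebastiani theorem \cite{Ma}.

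Suppose that $X$ is smooth and $q\colon X\to Y_\gamma$ is projective. By the decomposition theorem, $\beta(q_!\Q_X)$ is the Poincar\'e polynomial of $H^*(q^{-1}(0),\varphi\Q_X)$.

\subsection{}
A variety $X$ over the stack of representations of class $\gamma$ has a map $q\colon X\to Y_\gamma$, and we send it to $\beta(q_!\Q_X)x^\gamma$. This defines a $\C(t)$-linear map on the Hall algebra $H(Q,0)$ of \cite[Section 5]{Br}. The stack of extensions of $E'$ by $E$ is $[\Ext^1(E',E)/\Hom(E',E)]$, and all these extensions have the same semisimplification. So our map is an algebra homomorphism for the product
\[x^\gamma*x^{\gamma'}=t^{-2\chi(\gamma',\gamma)}x^{\gamma+\gamma'},\]
where $\chi$ is the Euler form of $Q$.

Restricting to $H_{\mathrm{reg}}(Q,0)$ and setting $t=1$ gives a Poisson homomorphism to $\C[N^\oplus]$. As in \cite[Sections 11.2--3]{Br}, we apply it to the Hall algebra scattering diagram to obtain a consistent diagram $\DD^B$. The framed moduli spaces of $Q$ are smooth, and projective over $Y_\gamma$. The critical points of $\Tr W$ lying over $0$ are the framed $J$-modules, which form $F(\gamma,m,\theta)$. So \cite[Theorem 10.2]{Br} gives the formula for $f_\theta^B$ in Theorem \ref{betti}.

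\subsection{}
\emph{Proof of Theorem \ref{betti}.} We use the framed form of the integrality theorem \cite[Section 4]{DMe}. For general $\theta\in d^\perp$ and $m\in2M^+$, it gives finite-dimensional graded vector spaces $B_n$ and an isomorphism of spaces graded by $n$
\[\bigoplus_{n\geq0}H^*(F(nd,m,\theta),\varphi\Q)\cong\operatorname{Sym}\Big(\bigoplus_{n\geq1}B_n\otimes H^*(\mathbb P^{\,nm(d)-1})\Big).\]
Here $\operatorname{Sym}$ is the free supercommutative algebra, and we have suppressed shifts of cohomological degree on the left. If the odd and even parts of $B_n$ have dimensions $p_n$ and $q_n$, it follows that
\[f^B_\theta(y)=\prod_{n\geq1}(1+y^n)^{np_n}(1-y^n)^{-nq_n}.\]
Working order by order, we conclude that $f^B_\theta$ has non-negative coefficients for every generic weight.

Suppose next that $\sigma(\theta)$ is finite. The extremal pair in Lemma \ref{top} is given by the projective object $P'$. It has no first order deformations, since $\Ext^1(P',P')=0$ and $\End(P')=\Hom(P(m),P')$. So it is a non-degenerate critical point of $\Tr W$, and it contributes $b=1$. Hence \eqref{easy} holds for $\DD^B$. If $J$ is finite-dimensional, the argument of Section \ref{finish} now applies without change. \qed

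\section{An invisible wall}\label{example}

We finish by showing that the support in \cite[Theorem 1.1]{Br} can be strictly larger than the essential support. Let $Q$ have arrows $a\colon1\to2$, $b\colon2\to3$ and $c_1,c_2,c_3\colon3\to1$. Put
\[u=c_1ba,\qquad v=c_2ba,\qquad W=c_3ba(uv-1),\]
and let $J$ be the uncompleted Jacobi algebra. Setting $a=b=c_1=c_2=1$ and $c_3=0$ defines a simple $J$-module of class $d=(1,1,1)$. Hence $\W$ contains the whole plane $d^\perp$.

Take a general $\theta\in d^\perp$ with $\theta(e_1),\theta(e_2)>0$. The group $\C^*$ acts on $F(nd,m,\theta)$, with weights $1$ and $-1$ on $c_1$ and $c_2$. At a fixed point $(E,\nu)$ the operator $u$ is conjugate to all its nonzero multiples, so it is nilpotent. But the relation $ba(uv-1)=0$ shows that $u$ is invertible on $E_1/\ker(ba)$. Hence $ba=0$, and $E_1\oplus a(E_1)$ is a submodule, which destabilizes $E$ if $n>0$.

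So for $n>0$ there are no fixed points, and $e(F(nd,m,\theta))=0$. By \eqref{framed} we have $f_\theta=1$, and $\theta$ does not lie in the essential support of $\DD$.

\end{document}
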